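# SPECTRAL LARGE SIEVE INEQUALITIES FOR HECKE CONGRUENCE SUBGROUPS OF $SL(2,\mathbb Z[i])$: GENERAL CUSPS AND BOUNDED COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We sharpen in two directions the spectral large sieve inequalities of Watt and Qi for $\Gamma_0(q)\le SL(2,\mathbb Z[i])$. First, we reduce the cusp factor $|\mu(\mathfrak a)|^2$, which goes back to Deshouillers and Iwaniec. Outside two transitional ranges of the length, we find its optimal replacement at every cusp. Secondly, for bounded coefficients we save a power over the best bound that can hold for general coefficients. For Maass forms on the Picard manifold with spectral parameter at most $K$, this gives a bound of the conjectured strength for lengths $N\le K^{13/5}$, in place of $N\le K^2$.

**Contents**

Outline of results and methods

1. Definitions and statements of the results
2. Lemmas
3. The proof of Proposition 4
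4. Further lemmas
5. The proofs of Theorem 1 and Theorem 2
6. The proof of Theorem 3

References

## Outline of results and methods

Consider the automorphic forms for $\Gamma_0(q)$ with spectral parameters $|\nu|\le K$, $|p|\le P$, and their Fourier coefficients of norm about $N$ at a cusp $\mathfrak a$. Put $T=\max(P,K)$, $Y=N|\mu(\mathfrak a)|^2$ and
$$\Lambda(X)=PKT^2+T^2X^{1/2}+X .$$
Extending the work of Deshouillers and Iwaniec [5], Watt [15, Theorem 1] bounded the large sieve constant of this family by $O_\varepsilon(PKT^2+T^2(PK)^{-1/2}N^\varepsilon Y)$. In level one, Qi [14, Theorem 1] replaced $(PK)^{-1/2}$ by $(PK)^{-1}$, at the cost of a term $T^{3+\varepsilon}$. He remarked that the same is to be expected at all levels. After the shorter side of the rectangle is enlarged, as in [15, Remark 1.9.9], this would give $(NT)^\varepsilon\Lambda(Y)$. We take $\Lambda(Y)$ as the bound to be beaten. In the same remark Watt conjectured that the cuspidal constant is
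$$O\big(PKT^2+N/\mathrm{vol}(\Gamma\backslash G)\big).\tag{0.1}$$

Theorem 1 improves on $\Lambda(Y)$ for arbitrary coefficients, at the cusps where $|\mu(\mathfrak a)|$ is large compared with $|q|^{-1}$. Theorem 3 is the corresponding lower bound. Theorem 2 improves on $\Lambda(Y)$ for bounded coefficients, already in level one.

We do not use the sum formula. Proposition 4 bounds the large sieve constant by a count of Gaussian rationals that lie near a circle and satisfy a quadratic congruence. The congruence depends on the cusp. The tangent directions of the circle at these points record the arguments of the Fourier indices. Theorem 1 exploits the congruence, and Theorem 2 exploits the directions.

Several ingredients are borrowed. Duke [6] deduced a large sieve inequality from a count of group elements. The approximately invariant vectors of §3 are anisotropic versions of the analytic newvectors of Jana and Nelson [12]. In §4 we use the method of Bombieri and Pila [2] and Heath-Brown [9], with a filtration as in [8], and with the principle of Ellenberg and Venkatesh [7] that curves of large height have few points. The passage from a congruence to an equation is in the spirit of Cilleruelo and Garaev [3], whose work Pascadi [13] has applied to the exceptional spectrum. Other families in which the expected large sieve inequality fails were found in [10] and [1].

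## §1. Definitions and statements of the results

### §1.1 Cusps and Fourier coefficients

Let $\mathfrak O=\mathbb Z[i]$, $G=SL(2,\mathbb C)$ and $\Gamma=\Gamma_0(q)$, where $0\ne q\in\mathfrak O$. Every cusp is equivalent to some $\mathfrak a=u/w$ with $w\mid q$ and $(u,w)=1$. Put
$$r=(w,q/w),\qquad \mu=\mu(\mathfrak a)=r/q,\qquad r^*=r/s,$$
where $s^2$ is the largest square dividing $r$. All functions on $G$ will be even, so we may write
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad \bar n(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}\qquad(y\in\mathbb C^*).$$
We use the scaling matrix $g_{\mathfrak a}=\left(\begin{smallmatrix}u&*\\w&*\end{smallmatrix}\right)a(q/(wr))$ of [15, (6.1.2)], whose first factor lies in $SL(2,\mathfrak O)$. Other choices only introduce phases and multiply the Fourier index by a unit. They do not affect our theorems.

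Let $\Xi$ be the measure space consisting of

- the irreducible cuspidal subspaces $V$ of [15, (1.7.4)], with counting measure;
- the Eisenstein parameters $(\mathfrak c,it,p)$, with the measure $dt/(4\pi[\Gamma_{\mathfrak c}:\Gamma'_{\mathfrak c}])$ of [15, (1.9.13)].

Each $\xi\in\Xi$ has spectral parameters $(\nu,p)$ in $i\mathbb R\times\mathbb Z$ or in $[-2/9,2/9]\times\{0\}$. We write $C_\xi(\omega)$ for the normalised Fourier coefficient $C_V^{\mathfrak a}(\omega;\nu,p)$ or $B^{\mathfrak a}_{\mathfrak c}(\omega;\nu,p)$ of [15, (1.7.15), (1.8.9)].

Let $P,K,N\ge1$, and let $b:\mathfrak O\to\mathbb C$ be supported on $N/2<|\omega|^2\le N$. Watt's moments $E_0$ and $E_1$ are the cuspidal and Eisenstein parts of
$$E=\int_{|\nu|\le K,\ |p|\le P}\Big|\sum_\omega b(\omega)C_\xi(\omega)\Big|^2d\xi .$$
Throughout,
$$T=\max(P,K),\qquad Y=\frac{N|r|^2}{|q|^2},\qquad Z=\frac{N|s|^2}{|q|^2}=\frac{Y}{|r^*|^2}.$$

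### §1.2 Results

**Theorem 1.** *For every $\varepsilon>0$ one has*
$$E\ll_\varepsilon |r|^\varepsilon\,\Lambda\big(Y|r|^{-2/3}\big)\,\|b\|_2^2,\tag{1.1}$$
$$E\ll_\varepsilon |r|^\varepsilon\big(PKT^2+T^2Y^{1/2}+Z\big)\|b\|_2^2 .\tag{1.2}$$
*Moreover*
$$E\ll_\varepsilon|r|^\varepsilon\,\Lambda(Z)\,\|b\|_2^2\tag{1.3}$$
*unless*
$$|r^*|^{-1}<\frac{Z^{1/2}}{PK}<|r^*|\qquad\text{or}\qquad |r^*|^{-7}<\frac{Z^{1/2}}{T^2}<|r^*| .\tag{1.4}$$

**Theorem 2.** *For every $\varepsilon>0$ one has*
$$E\ll_\varepsilon\big(PKT^2+T^{8/7}Y^{5/7}+Z\big)\,N^{1/2+\varepsilon}\,\|b\|_4^2 .\tag{1.5}$$

**Theorem 3.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If $\min(P,K)\ge C_\varepsilon|r|^\varepsilon$ and $Z\ge(PK)^2$, then some $b\ne0$ satisfies*
$$E\gg_\varepsilon|r|^{-\varepsilon}\Lambda(Z)\,\|b\|_2^2 .\tag{1.6}$$
*If also $N\le10^{-5}|q|^2T^4$, and $T$ is sufficiently large in terms of $q$ and $\varepsilon$, then $E$ may be replaced by $E_0$ in (1.6).*

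**Remark 1.1 (on the cusp factor).** For $Z<(PK)^2$ the diagonal term $PKT^2$ dominates $\Lambda(Z)$. For larger $Z$, Theorem 3 shows that (1.3) is sharp. Outside (1.4), the correct factor is therefore $|s/q|^2$ rather than $|r/q|^2$. If $q$ is free of fourth powers, then $Z=N/|q|^2$ at every cusp. This agrees with the last term of (0.1) up to a factor $O(\log\log 3|q|)$.

In general, (0.1) is false even when $P=K$. Let $\varpi$ be a large prime, and take $q=\varpi^4$, $\mathfrak a=1/\varpi^2$ and $N=10^{-5}|q|^2T^4$, with $T$ large. The cuspidal constant is then $\gg|\varpi|^{2-\varepsilon}T^4$, whereas (0.1) predicts $O(T^4)$.

**Remark 1.2 (on bounded coefficients).** If $|b|\le1$, then $N^{1/2}\|b\|_4^2\ll N$. For $q=1$ and $P\ll1$, Theorem 2 gives
$$E\ll_\varepsilon\big(K^3+K^{8/7}N^{5/7}+N\big)N^{1+\varepsilon}.$$
The middle term obtainable from [14] is $K^2N^{1/2}$, which is larger throughout the range $K^2<N<K^4$ where it matters. By Theorem 3, with $P$ a large constant, that term cannot be reduced for general $b$.

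**Remark 1.3 (on what remains open).** We expect (1.3) to hold, up to a factor $N^\varepsilon$, in the ranges (1.4) as well. We also expect that the middle term of (1.5) can be deleted. We have not proved either statement.

The upper bounds come from the following proposition. Put
$$D=PKT^2,\qquad L=\frac{T^2}{PK},\qquad H=\frac{Y^{1/2}}{PK},$$
so that $1\le L\le\min(T,PK)$, and
$$\Lambda(Y/\varrho^2)=D\big(1+H/\varrho+H^2/(\varrho^2L)\big)\qquad(\varrho>0).\tag{1.7}$$
Let $\mathcal X$ be the set of primitive row vectors $\mathbf x=(x_1,x_2)\in\mathfrak O^2$ with
$$x_1x_2\equiv-u \pmod r,\qquad (x_1,q/w)=(x_2,w)=1 .$$
Let
$$\mathcal R(H,L)=\big\{(c,d)\in\mathbb C^2:\ H/3\le|d|^2\le H,\ |\mathrm{Re}(c/d)|\le1,\ |\mathrm{Im}(c/d)|\le1/L\big\}.$$

**Proposition 4.** *Let $M$ be the maximum, over $g\in G$, of the number of $\mathbf x\in\mathcal X$ such that $(c,d)=\mathbf xg$ lies in $\mathcal R(H,L)$ and satisfies $|\arg(id^2/(\mu\omega))|\le1/L$ for some $\omega$ in the support of $b$. Then*
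$$E\le\int_{|\nu^2+p^2|\le2T^2,\ |\nu p|\le PK}\Big|\sum_\omega b(\omega)C_\xi(\omega)\Big|^2d\xi\ll DM\|b\|_2^2 .$$

### Notation

We write $e[z]=\exp(2\pi i\,\mathrm{Re}\,z)$. Lebesgue measure on $\mathbb C$ is $dz$, and $d^\times y=|y|^{-2}dy$. Haar measure on $G$ is a constant multiple of $|y|^{-2}dx\,d^\times y\,dz$ in the coordinates $n(x)a(y)\bar n(z)$, and of $|y|^{2}dz\,d^\times y\,dx$ in the coordinates $\bar n(z)a(y)n(x)$. For automorphic $F$ we put
$$F_\omega(g)=\int_{\mathbb C/\mathfrak O}F(g_{\mathfrak a}n(x)g)\,e[-\omega x]\,dx .$$
The symbols $c_0,c_1,\dots$ denote positive absolute constants. Implied constants may depend on $\varepsilon$, which is assumed small.

## §2. Lemmas

**Lemma 2.1 (the Kirillov model).** *Let $\mathcal H=L^2(\mathbb C^*,d^\times y)$. For almost every $\xi\in\Xi$ there are a unitary representation $\pi_\xi$ of $G$ on $\mathcal H$, and an intertwining map $\Phi_\xi$ from its $SU(2)$-finite vectors into $C^\infty(\Gamma\backslash G)$, with the following properties.*

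*(a) For $\omega\neq0$, one has $(\Phi_\xi W)_\omega(g)=c_0\,C_\xi(\omega)|\omega|^{-1}(\pi_\xi(g)W)(\omega)$. The same formula holds at the other cusps.*

*(b) For $F\in C_c^\infty(\Gamma\backslash G)$ define $\hat F_\xi\in\mathcal H$ by $\langle\hat F_\xi,W\rangle=\langle F,\Phi_\xi W\rangle$. Then $\int\|\hat F_\xi\|^2d\xi\le\|F\|^2$. If $F'$ has mean zero, then $\langle F,F'\rangle=\int\langle\hat F_\xi,\hat F'_\xi\rangle\,d\xi$.*

*(c) Every $U\in C_c^\infty(\mathbb C^*)$ is a smooth vector. With $y=e^{\rho+i\alpha}$, the derivative of $\pi_\xi(\bar n(tz))U$ at $t=0$ is*
$$\frac{\mathrm{Re}(z/y)}{2\pi i}\big(\nu^2+p^2-(\partial_\rho-1)^2+\partial_\alpha^2\big)U+\frac{\mathrm{Im}(z/y)}{\pi}\big(i(\partial_\rho-1)\partial_\alpha-\nu p\big)U.\tag{2.1}$$

**Proof.** To $\varphi$ in the induced space $H(\nu,p)$ of [15, §1.6] attach $W_\varphi(y)=\pi^{-\nu}(\mathbf J_1\varphi)(a(y))$, where $\mathbf J_1$ is the Jacquet integral. This is the Kirillov model, in which $n(x)a(y')$ sends $W(y)$ to $e[xy]W(yy')$. The norm of $\mathcal H$ is $G$-invariant, and $C_c^\infty(\mathbb C^*)$ consists of smooth vectors [11, §3].

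We claim that $\|W_\varphi\|=c_0\|\varphi\|$. For imaginary $\nu$, the function $|W_\varphi(y)/y|$ is the modulus of the Fourier transform of $x\mapsto\varphi\big(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)n(x)\big)$, so the claim is Plancherel's theorem. For real $\nu$ it suffices to test the spherical vector, for which $W_\varphi(y)=2\pi|y|K_\nu(2\pi|y|)/\Gamma(1+\nu)$. Since $\int_0^\infty tK_\nu(t)^2dt=\frac12\Gamma(1+\nu)\Gamma(1-\nu)$, comparison with [15, (1.6.5)] shows that $\|W_\varphi\|/\|\varphi\|$ does not depend on $\nu$.

Let $\Phi_\xi(W_\varphi/c_0)$ be the cusp form attached to $\varphi$, or $[\Gamma_{\mathfrak c}:\Gamma'_{\mathfrak c}]$ times the Eisenstein series attached to $\varphi$. Then (a) follows from [15, (1.7.13), (1.8.4), (6.5.18)]. Part (b) is the Parseval identity [15, Theorem A], summed over $SU(2)$-types.

The holomorphic parts of the generators of $n$ and $a$ act as $\pi iy$ and $y\partial_y$. Let $\mathbf f$ be the holomorphic part of the generator of $\bar n$. The Casimir relation reads
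$$(2y\partial_y-1)^2+4\pi iy\,\mathbf f=(\nu-p)^2 .$$
The antiholomorphic relation is the same, with $\bar y$ and $(\nu+p)^2$. Since $2y\partial_y=\partial_\rho-i\partial_\alpha$, solving for the two parts and adding gives (2.1). ∎

Replacing $\Gamma$ and $g_{\mathfrak a}$ by $\sigma\Gamma\sigma^{-1}$ and $\sigma g_{\mathfrak a}$, with $\sigma\in G$, changes no Fourier coefficient. We take $\sigma=a(w)$, so that from now on
$$\Gamma=\left\{\begin{pmatrix}\alpha&\beta\\\kappa&\delta\end{pmatrix}\in SL(2,\mathfrak O):\ w\mid\beta,\ \ (q/w)\mid\kappa\right\}.$$

**Lemma 2.2.** *The bottom row of $g_{\mathfrak a}^{-1}\gamma$ defines a bijection from $\Gamma'_{\mathfrak a}\backslash\Gamma$ onto $\mu^{-1/2}\mathcal X$, where $\Gamma'_{\mathfrak a}=g_{\mathfrak a}n(\mathfrak O)g_{\mathfrak a}^{-1}$.*

**Proof.** The bottom row of $g_{\mathfrak a}^{-1}$ is $\pm\mu^{-1/2}(1,-u)$, and its stabiliser is $\Gamma'_{\mathfrak a}$. We have $(1,-u)\gamma=(\alpha-u\kappa,\ \beta-u\delta)$. This lies in $\mathcal X$, because $\alpha\delta\equiv1\pmod q$.

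The group $\Gamma$ contains $\Gamma(q)$, which is transitive on the primitive vectors of a class modulo $q$. It therefore suffices to reach a given $\mathbf x\in\mathcal X$ locally at each prime dividing $q$. If $\mathrm{ord}\,w\le\mathrm{ord}(q/w)$, take $\alpha=x_1$, $\delta=1/x_1$, $\kappa=0$ and $\beta=x_2+u/x_1$. Otherwise take $\delta=-x_2/u$, $\alpha=1/\delta$, $\beta=0$ and $\kappa=(\alpha-x_1)/u$. ∎

## §3. The proof of Proposition 4

For $U\in C_c^\infty(\mathbb C^*)$ and real $k\in C_c^\infty(\mathbb C)$, put
$$\phi(n(x)a(y)\bar n(z))=\sum_\omega\overline{b(\omega)}\,|\omega||y|^2\,U(\omega y)\,k(z)\,e[\omega x],\qquad F(g)=\sum_{\gamma\in\Gamma'_{\mathfrak a}\backslash\Gamma}\phi(g_{\mathfrak a}^{-1}\gamma g).$$
Unfolding and Lemma 2.1(a) give
$$\hat F_\xi=c_1\,\overline{\sum_\omega b(\omega)C_\xi(\omega)}\;U_\xi,\qquad U_\xi=\int k(z)\,\pi_\xi(\bar n(-z))U\,dz.\tag{3.1}$$

Choose $U$ with $\|U\|=1$, proportional to the product of a fixed bump function of $|y|\in[1,2]$ and a fixed bump function of $L(\arg y-\pi/2)\in[-1,1]$. For a small constant $\eta$, choose $k\ge0$ supported in
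$$|\mathrm{Re}\,z|\le\eta/(PK),\qquad|\mathrm{Im}\,z|\le\eta/T^2,$$
with $\int k=1$ and $\int k^2\ll_\eta D$.

On these supports $\mathrm{Re}(z/y)\ll\eta/T^2$ and $\mathrm{Im}(z/y)\ll\eta/(PK)$. Each derivative $\partial_\alpha$ costs a factor $O(L)$, and $L\le\min(T,PK)$. So (2.1) has norm $O(\eta)$ for every $\xi$ in the range of the proposition. By unitarity $\|\pi_\xi(\bar n(-z))U-U\|\ll\eta$, and hence $\|U_\xi\|\ge1/2$ for small $\eta$. By (3.1) and Lemma 2.1(b), the integral in the proposition is $O(\|F\|^2)$.

The bottom row of $n(x)a(y)\bar n(z)$ is $y^{-1/2}(z,1)$. Multiply it by $\mu^{1/2}$, and on the right by $a(PK)$. On the support of $\phi$, the resulting row $(c,d)$ satisfies the conditions defining $M$. By Lemma 2.2, the sum $F(g)$ has at most $M$ non-zero terms. The Cauchy–Schwarz inequality and unfolding now give
$$\|F\|^2\ll M\sum_\omega|b(\omega)|^2\int|\omega y|^2|U(\omega y)|^2d^\times y\int k^2\ll DM\|b\|_2^2.\qquad∎$$

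## §4. Further lemmas

In this section $H>0$ and $L\ge1$ are arbitrary. A *set of type $(H,L)$* is a set $S\subset\mathcal X$, together with some $g\in G$ such that $Sg\subset\mathcal R(H,L)$. For $\mathbf x\in S$ we write $(c,d)=\mathbf xg$ and $z=c/d$. Then
$$\det(\mathbf x,\mathbf x')=dd'(z-z'),\qquad|\det(\mathbf x,\mathbf x')|\le3H .\tag{4.1}$$
Distinct values of $z$ are therefore at least $1/H$ apart, and each comes from at most four vectors. Hence
$$|S|\ll(1+H)(1+H/L).\tag{4.2}$$
In particular, $DM\ll\Lambda(Y)$ in Proposition 4.

The maps $(c,d)\mapsto(m^{1/2}(c-z_0d),\,m^{-1/2}d)$ belong to $G$ and preserve $\arg d$. So, for $1\le m\le L$, a set of type $(H,L)$ can be *subdivided* into $O(m)$ sets of type $(H/m,L/m)$. Likewise, for any $m\ge1$, a set of type $(H,1)$ can be subdivided into $O(m^2)$ sets of type $(H/m,1)$.

**Lemma 4.1.** *Let $\mathbf x_0,\mathbf e\in\mathfrak O^2$, with $\mathbf e$ primitive. The $n\in\mathfrak O$ with $\mathbf x_0+n\mathbf e\in\mathcal X$ lie in $O(|r|^\varepsilon)$ classes modulo $r^*$.*

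**Proof.** Let $\varpi^k\|r$. As a polynomial in $n$, the expression $x_1x_2+u$ is non-zero modulo $\varpi$. Otherwise both $x_1$ and $x_2$ would be constant modulo $\varpi$, and $\mathbf e$ would not be primitive.

Suppose it had three roots modulo $\varpi^k$ that were distinct modulo $\varpi^{\lceil k/2\rceil}$. By Lagrange interpolation, all its coefficients would have order at least $k-2(\lceil k/2\rceil-1)\ge1$, which is impossible. The Chinese remainder theorem completes the proof. ∎

**Lemma 4.2.** *A set of type $(H,1)$ satisfies*
$$|S|\ll|r|^\varepsilon\big(1+H+H^2|r^*|^{-2}\big)\qquad\text{and}\qquad|S|\ll|r|^\varepsilon\big(1+H^2|r|^{-2/3}\big).$$

**Proof.** Take a basis of $\mathfrak O^2$ that is reduced for the norm $\|\mathbf xg\|$. The coordinates of the points of $S$ satisfy $|n_j|\le X_j$, where $X_2\le X_1$ and $X_1X_2\asymp H$. If $X_2<1$, then $|S|\le4$. Otherwise Lemma 4.1, applied for each $n_2$, gives $|S|\ll|r|^\varepsilon X_2^2(1+X_1^2|r^*|^{-2})$. This proves the first bound.

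For the second, subdivision reduces us to showing that $|S|\ll|r|^\varepsilon$ when $H\le c_2|r|^{1/3}$, with $c_2$ small. We may assume that $X_2\ge1$. The vectors $(n_1^2,n_1n_2,n_2^2,1)$ satisfy a linear congruence modulo $r$ whose last coefficient is invertible. Their $4\times4$ determinants are thus divisible by $r$. Being $O(H^3)$, they vanish. So $Q(n_1,n_2)=k$ on $S$, where $Q\ne0$ is a quadratic form, and $k$ and the coefficients of $Q$ are Gaussian integers of size $O(H^{O(1)})$. There are three cases.

- If $k=0$, there are $O(1)$ primitive solutions.
- If $k\ne0$ and $Q$ is non-degenerate, there are $O(H^\varepsilon)$ solutions in our range. This is the divisor bound in the splitting field of $Q$, which has $O(\log(2+H))$ units of height $O(H^{O(1)})$.
- If $k\ne0$ and $Q$ is degenerate, then $S$ lies on at most two lines $\mathbf x_0+n\mathbf e$ with $\det(\mathbf x_0,\mathbf e)\ne0$. By (4.1), the values of $n$ on each line differ by at most $3H\ll|r^*|$, and Lemma 4.1 applies. ∎

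We measure how nearly a direction is rational by
$$h_L(\zeta)=\min_{0\ne\delta\in\mathfrak O}\Big(|\delta|+L\,\frac{|\mathrm{Re}(\delta\zeta)|}{|\zeta|}\Big)\qquad(\zeta\in\mathbb C^*).$$
This depends only on $\arg\zeta$ modulo $\pi/2$. It changes by a factor at most $2$ when $\arg\zeta$ changes by at most $1/L$. Also $1\le h_L\ll L^{1/2}$ by Minkowski's theorem, and $h_{L/m}\ge h_L/m$.

Let $\mathcal V_k$ be the real vector space of real-valued forms of bidegree $(k,k)$ in $(\mathbf x,\bar{\mathbf x})$. Let $\mathcal V_k(\mathbb Z)$ be the lattice of those with coefficients in $\mathfrak O$.

**Lemma 4.3 (points on a rational circle).** *Let $S$ be of type $(H,L)$, and suppose that some non-zero $f\in\mathcal V_1(\mathbb Z)$ vanishes on $S$.*

*(a) One has $|S|\ll|r|^\varepsilon(1+H^{1/2}+H/|r^*|)$.*

*(b) If $H\le L$, and $h_L(d^2)\ge h>0$ on $S$, then $|S|\ll L^\varepsilon(1+H/h)$.*

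**Proof.** We may assume that $S$ contains three pairwise non-proportional vectors. Choose coordinates $(\alpha,\beta)$ on $\mathfrak O^2$ in which they are $(1,0)$, $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$. After rescaling,
$$f=\mathrm{Re}(\delta\alpha\bar\beta)+k|\beta|^2,\qquad0\ne\delta\in\mathfrak O,\quad k\in\mathbb Z,\quad\gcd(\mathrm{Re}\,\delta,\mathrm{Im}\,\delta,k)=1.$$
The three points determine $(\delta,k)$ up to a real factor. One integral solution has first component $i\beta_1\beta_2\overline{(\alpha_1\beta_2-\alpha_2\beta_1)}$. By (4.1), it follows that $|\delta|\ll H^3$.

A primitive zero of $f$ satisfies $(\delta\alpha+k\beta,\beta)=\kappa(in_1,n_2)$, where $n_1,n_2\in\mathbb Z$ are coprime and $\kappa\mid\delta$. For fixed $\kappa$, the number $\alpha$ is integral exactly when $\delta/\kappa$ divides $in_1-kn_2$. The corresponding map $\mathbb Z^2\to\mathfrak O/(\delta/\kappa)$ is onto, by the condition on the greatest common divisor. So its kernel has index $|\delta/\kappa|^2$. Hence $S$ is covered by $O(|\delta|^\varepsilon)$ subgroups of $\mathfrak O^2$ of $\mathbb Z$-rank two. A basis of such a subgroup has determinant $\pm\delta'$, where
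$$\delta'=i\kappa^2|\delta/\kappa|^2/\delta\in\mathfrak O,\qquad|\delta'|=|\delta| .$$
Let $R$ be the number of points of $S$ in one subgroup. We may suppose that $R$ is large.

(a) Choose two of the points, $\mathbf x$ and $\mathbf x'$, with maximal determinant. All $R$ points lie in the parallelogram $[-1,1]\mathbf x+[-1,1]\mathbf x'$, whose area is $O(H/|\delta|)$ times the covolume. By Minkowski's second theorem, the subgroup has a basis $\mathbf e_1,\mathbf e_2$ in which their coordinates are bounded by $X_1\ge X_2\ge1$, with $X_1X_2\ll H/|\delta|$.

The greatest common divisor of the entries of $\mathbf e_1$ divides $\delta'$. Fix the second coordinate. By Lemma 4.1, the first then lies in $O(|r|^\varepsilon)$ progressions, each with difference at least $|r^*|/\min(|\delta|,|r^*|)$. Therefore
$$R\ll|r|^\varepsilon\Big(1+\frac{H^{1/2}}{|\delta|^{1/2}}+\frac{H\min(|\delta|,|r^*|)}{|\delta||r^*|}\Big).$$
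Multiplying by $|\delta|^\varepsilon$ proves (a).

(b) The values of $z$ lie in a strip of width $2/L$, and by (4.1) they are separated by $|\delta|/H\ge1/L$. So three of them, $z_0,z_1,z_2$, have mutual distances at least $\ell$, where $\ell\asymp R|\delta|/H$ and $\ell\ll1$. Their differences have arguments $O(1/(L\ell))$ modulo $\pi$. By (4.1),
$$\frac{(z_1-z_0)(z_2-z_0)}{z_2-z_1}\in\mathbb R\,\frac{\delta'}{d_0^2}.$$
Testing $h_L(d_0^2)$ with $i\overline{\delta'}$ gives $h\ll|\delta|/\ell\ll H/R$. This proves (b). ∎

To construct auxiliary forms, we use the variables
$$t_1=|c|^2/H,\qquad t_2=\mathrm{Re}(c\bar d)/H,\qquad t_3=|d|^2/H,\qquad t_4=L\,\mathrm{Im}(c\bar d)/H .$$
They are bounded on $\mathcal R(H,L)$, and satisfy $t_2^2=t_1t_3-L^{-2}t_4^2$. The monomials of degree $k$ in which $t_2$ occurs at most once form a basis of $\mathcal V_k$. We give $\mathcal V_k$ the Euclidean norm for which this basis is orthonormal.

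**Lemma 4.4.** *The following hold, with constants depending only on the degrees.*

*(a) $|f(\mathbf x)|\ll\|f\|$ on $S$.*

*(b) $\|ff'\|\asymp\|f\|\,\|f'\|$.*

*(c) The lattice $\mathcal V_k(\mathbb Z)$ has rank $(k+1)^2$ and covolume*
$$v_k\asymp H^{k(k+1)^2}L^{-k(k+1)(2k+1)/6}.$$

**Proof.** Part (a) is clear. The ring $\mathbb R[t_1,\dots,t_4]/(t_2^2-t_1t_3+\sigma t_4^2)$ is a domain for every $\sigma\in[0,1]$, so (b) follows by compactness.

The group $G$ acts on $\mathcal V_k$ with determinant one, so $v_k$ does not depend on $g$. Exactly $2(k-j)+1$ basis monomials have degree $j$ in $t_4$, and each of them contributes a factor $H^kL^{-j}$. This gives (c). ∎

In particular $v_1\asymp H^4/L$ and $v_4\asymp(H^{10}/L^3)^{10}$. Forms in $\mathcal V_k(\mathbb Z)$ take integer values on $S$. So, if $v_k$ is small enough, Minkowski's theorem and (a) provide a non-zero such form vanishing on $S$.

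The next lemma shows that a curve other than a circle either has few points, or forces their directions to be nearly rational.

**Lemma 4.5.** *Let $S$ be of type $(H,L)$, with $1\le H^3\le L$. Suppose that some $f\in\mathcal V_k(\mathbb Z)$, with $2\le k\le4$, is irreducible over $\mathbb Q(i)$ and vanishes on $S$. Then all but $O_\varepsilon(1)$ points of $S$ satisfy $h_L(d^2)\ll H^5L^{\varepsilon-1}$.*

**Proof.** By (4.2) we may take $L$ large. We may also take $f$ to be a primitive vector of the lattice. The greatest common divisor of its coefficients is invariant under conjugation, and so divides $1+i$.

Suppose first that $\|f\|\ge(H^3/L)^kL^\varepsilon$, and let $\ell$ be a large integer. By Gauss's lemma, $f\mathcal V_{\ell-k}(\mathbb Z)$ has index $O_\ell(1)$ in $f\mathcal V_{\ell-k}\cap\mathcal V_\ell(\mathbb Z)$. By Lemma 4.4, the image of $\mathcal V_\ell(\mathbb Z)$ in $\mathcal V_\ell/f\mathcal V_{\ell-k}$ has covolume
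$$\asymp_\ell\frac{v_\ell}{v_{\ell-k}\,\|f\|^{(\ell-k+1)^2}}\ll_\ell L^{-\varepsilon\ell^2+O(\ell)},$$
because $v_\ell/v_{\ell-k}\ll_\ell(H^3/L)^{k\ell^2}L^{O(\ell)}$. Fix $\ell$ so that the final exponent is negative. Minkowski's theorem gives some $f'\in\mathcal V_\ell(\mathbb Z)$, not divisible by $f$, whose distance from $f\mathcal V_{\ell-k}$ tends to $0$ as $L\to\infty$. Since $f$ vanishes on $S$, so does $f'$. Bézout's theorem on $\mathbb P^1\times\mathbb P^1$ now gives $|S|\ll_\varepsilon1$.

Suppose instead that $\|f\|<(H^3/L)^kL^\varepsilon\le H^6L^{\varepsilon-2}$. Discard the $O(1)$ points of $S$ that are singular on the curve $f=0$. For any other $\mathbf x\in S$, choose $\mathbf x'\in\mathfrak O^2$ with $\det(\mathbf x',\mathbf x)=1$. As $\zeta\to0$,
$$f(\mathbf x+\zeta\mathbf x')=2\,\mathrm{Re}(\delta\zeta)+O(|\zeta|^2),\qquad\text{with }0\ne\delta\in\mathfrak O .$$
To first order, this displacement changes $z$ by $\zeta/d^2$. Now $f$ is $(|d|^2/H)^k$ times a polynomial in $|z|^2$, $\mathrm{Re}\,z$ and $L\,\mathrm{Im}\,z$. That polynomial has coefficients $O(\|f\|)$ and vanishes at our point. Differentiating in $\mathrm{Re}\,z$ and in $\mathrm{Im}\,z$ gives
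$$\mathrm{Re}(\delta d^2)\ll\|f\|,\qquad\mathrm{Im}(\delta d^2)\ll L\|f\| .$$
Hence $h_L(d^2)\ll L\|f\|/H\ll H^5L^{\varepsilon-1}$. ∎

**Lemma 4.6.** *Let $S$ be of type $(H,L)$, with $H^{10/3}\le L$. If $h_L(d^2)\ge h\ge1$ on $S$, then $|S|\ll L^{1/2+\varepsilon}/h$.*

**Proof.** We may suppose that $S$ is non-empty and that $L$ is large. Put $\lambda=L^{1/2}/h$, so that $1\ll\lambda\le L^{1/2}$. Subdivide $S$ with $m=L^\varepsilon\lambda^{1/3}$. Each piece has type $(H',L')=(H/m,L/m)$, and on it $h_{L'}(d^2)\ge h'=h/m$. If $H'<1$, the piece has $O(1)$ points.

Otherwise, since $H'^{10}/L'^3\le m^{-7}$ is small, a non-zero form in $\mathcal V_4(\mathbb Z)$ vanishes on the piece. Factor it over $\mathbb Q(i)$, treating $\mathbf x$ and $\bar{\mathbf x}$ as independent variables. An irreducible factor has the same zeros in $S$ as its conjugate, which is obtained by conjugating the coefficients and interchanging $\mathbf x$ with $\bar{\mathbf x}$. If the two are not proportional, they have $O(1)$ common zeros. Every other factor can be rescaled to lie in $\mathcal V_k(\mathbb Z)$, for some $k\le4$.

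Since $H'^5L'^{\varepsilon-1}/h'\le m^{-3}L^\varepsilon\lambda=L^{-2\varepsilon}$, Lemma 4.5 shows that the factors with $k\ge2$ account for $O(1)$ points. By Lemma 4.3(b), those with $k=1$ account for $O(L^\varepsilon(1+H/h))$ points. Finally $H/h\le\lambda L^{-1/5}$ and $\lambda^{1/3}\le L^{1/6}$, so that
$$|S|\ll L^{2\varepsilon}\lambda^{1/3}\big(1+\lambda L^{-1/5}\big)\ll L^{2\varepsilon}\lambda .\qquad∎$$

## §5. The proofs of Theorem 1 and Theorem 2

We return to the values of $H$ and $L$ fixed in §1.

**The proof of Theorem 1.** Let $\varrho=|r|^{1/3}$. Subdivide with $m=\min(L,1+H/\varrho)$, and apply the second bound of Lemma 4.2 to each piece. This gives
$$M\ll|r|^\varepsilon\big(m+H^2/(m\varrho^2)\big)\ll|r|^\varepsilon\big(1+H/\varrho+H^2/(\varrho^2L)\big).$$
By Proposition 4 and (1.7), we obtain (1.1). In the same way, the first bound of Lemma 4.2 with $m=\min(L,1+H)$ gives
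$$M\ll|r|^\varepsilon\big(1+H+H^2/(|r^*|^2L)\big),$$
and hence (1.2).

Now suppose that neither condition in (1.4) holds. If $H\le1$ or $Z^{1/2}\ge|r^*|T^2$, then (1.3) follows from (1.2). The remaining case is
$$|r^*|^2\le H\le L|r^*|^{-6}.$$
Put $m=c_3(1+(H^4/L)^{1/3})$, with $c_3$ large. Then $m\ll H|r^*|^{-2}$. If $m>L$, this forces $|r^*|\ll1$, and (4.2) suffices. Otherwise we subdivide with this $m$. On each piece $v_1$ is small, so Lemma 4.3(a) applies. Therefore
$$M\ll|r|^\varepsilon\big(m+(mH)^{1/2}+H/|r^*|\big)\ll|r|^\varepsilon H/|r^*|,$$
which gives (1.3). ∎

**The proof of Theorem 2.** We always have $\|b\|_2^2\ll N^{1/2}\|b\|_4^2$. If $H\le1$, then (4.2) suffices. Suppose that $H>1$. Then $L\le N^{1/2}$ and $|r|\le|q/r|\le N^{1/2}$. If $H\ge L$, then $Y\ge T^4$, so $T^2Y^{1/2}\le T^{8/7}Y^{5/7}$ and (1.2) suffices.

For $1<H<L$, put
$$m=\max\big(1,(H^{10}/L^3)^{1/7}\big),\qquad H_1=H/m,\qquad L_1=L/m .$$
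Then $m\le L$ and $H_1^{10/3}\le L_1$. For $h=1,2,4,\dots$, let $b_h$ be the restriction of $b$ to those $\omega$ with $h\le h_{L_1}(\mu\omega)<2h$. Only $O(\log2N)$ of these are non-zero.

The vectors counted by Proposition 4 for $b_h$ satisfy $h_{L_1}(d^2)\ge h/2$. Subdivision and Lemma 4.6 therefore give
$$M\ll mN^\varepsilon L_1^{1/2}/h .$$
The support of $b_h$ is covered by strips through the origin, one for each $\delta$ with $0<|\delta|<2h$, of width $4hN^{1/2}/(L_1|\delta|)\ge1$. It thus has $O(Nh^2/L_1)$ elements, and
$$\|b_h\|_2^2\ll N^{1/2}hL_1^{-1/2}\|b\|_4^2 .$$
Multiplying these bounds, and summing over $h$ by the triangle inequality, we obtain $E\ll DmN^{1/2+2\varepsilon}\|b\|_4^2$. Since $Dm\le D+T^{8/7}Y^{5/7}$, this proves (1.5). ∎

## §6. The proof of Theorem 3

We construct a Poincaré series at a second cusp. It is concentrated spectrally in the rectangle, and has large Fourier coefficients at $\mathfrak a$. Put $B=C_\varepsilon^{1/2}|r|^{\varepsilon/2}$, with $C_\varepsilon$ large. Then
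$$\min(P,K)\ge B^2,\qquad Y^{1/2}\ge PK\ge LB^4 .\tag{6.1}$$

**Part I: a dual inequality.** For $\Xi'\subset\Xi$, let $\Delta(\Xi')$ be the least constant such that $\int_{\Xi'}|\sum b(\omega)C_\xi(\omega)|^2d\xi\le\Delta(\Xi')\|b\|_2^2$ for all $b$.

Pair $F\in C_c^\infty(\Gamma\backslash G)$ with the series of §3, formed with a single $\omega$ and an arbitrary $U$. Let $k$ tend to the point mass at $0$. By (3.1) and Lemma 2.1(b),
$$|\omega|F_\omega(a(y/\omega))=c_4\int C_\xi(\omega)\hat F_\xi(y)\,d\xi\qquad\text{in }\mathcal H .$$
The integral converges absolutely, by Proposition 4 and the smoothness of $F$. For any partition of $\Xi$ into sets $\Xi_j$, duality now gives
$$I^{1/2}\ll\sum_j\Big(\Delta(\Xi_j)\int_{\Xi_j}\|\hat F_\xi\|^2d\xi\Big)^{1/2},\qquad I=\sum_{N/2<|\omega|^2\le N}|\omega|^2\int|F_\omega(a(y))|^2d^\times y .\tag{6.2}$$

**Part II: a line in $\mathcal X$.** Choose $t\in\mathfrak O$ such that

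- $ut\equiv1\pmod r$;
- $t\equiv0$ modulo each prime that divides $q/w$ but not $w$;
- $ut\equiv2$ modulo each prime that divides $w$ but not $q/w$.

Put $\mathbf e=(t,2-ut)$. Then $(1,-u)+\beta\mathbf e\in\mathcal X$ for every $\beta\in2r^*\mathfrak O$. Indeed, the product of its entries is congruent to $-u+t\beta^2\equiv-u$ modulo $r$, and the coprimality conditions follow from the choice of $t$. It is primitive because it is congruent to $(1,-u)$ modulo $2$ and has determinant $2$ with $\mathbf e$.

Conjugate once more, by the matrix in $G$ with rows $-\mathbf e/2$ and $(1,-u)$. The entries of the elements of $\Gamma$ now lie in $\frac14\mathfrak O$. The bottom rows of the matrices $\mu^{1/2}g_{\mathfrak a}^{-1}\gamma$ lie in $\frac12\mathfrak O^2$, and they include $(z,1)$ for every $z\in4r^*\mathfrak O$.

Moreover, $\bar n(z)\in\Gamma$ exactly when
$$zt(2-ut)\in4\mathfrak O,\qquad z(2-ut)^2\in4w\mathfrak O,\qquad zt^2\in4(q/w)\mathfrak O .$$
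Since $(t,2-ut)$ divides $2$, these $z$ form an ideal $\lambda\mathfrak O$ with $r\mid\lambda\mid4q$.

**Part III: the Poincaré series.** Let $|y_0|=\frac54Y^{-1/2}$. We shall choose $\arg y_0$, a number $\zeta_0$, and a set $\mathcal Z$ of $J$ frequencies. Write $\kappa=-4\pi^2\zeta_0/(y_0T^2)$.

(i) If $Z\le10^{-5}T^4$, choose $\zeta_0\in\mathbb Z/r^*$ with $\frac18\le|\kappa|\le\frac14$. Let $\mathcal Z$ consist of the $\zeta\in\mathbb Z/r^*$ with $|\zeta/\zeta_0-1|\le1/B$. Then $T^2/(BZ^{1/2})\ll J\ll T$.

(ii) If $Z>10^{-5}T^4$ and $N\le10^{-5}|q|^2T^4$, choose $\zeta_0\in\mathbb Z/r$ with $\frac18\le|\kappa|\le\frac14$, and let $\mathcal Z=\{\zeta_0\}$.

(iii) Otherwise replace both $P$ and $K$ by $\min(P,K)$, which preserves $\Lambda(Z)\asymp Z$. Take $\zeta_0=0$ and $\mathcal Z=\{0\}$.

Here $\mathbb Z/r$ means $\{n/r:n\in\mathbb Z\}$. In (i) and (ii), choose $\arg y_0$ so that $\kappa<0$ if $K\ge P$, and $\kappa>0$ otherwise. In all cases the function $f(z)=\sum_{\zeta\in\mathcal Z}e[\zeta z]$ is periodic modulo $\lambda\mathfrak O$, and
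$$|f|=J\ \text{ on }4r^*\mathfrak O,\qquad JZ\gg\Lambda(Z)/B .\tag{6.3}$$

Fix a bump function $v\ge0$ on $[-1,1]$. Put $V(e^{\rho+i\alpha})=v(B\rho)v(BL\alpha)$ and $\chi(x)=v(\mathrm{Re}\,x/B)\,v(\mathrm{Im}\,x/(BL))$. Define
$$\psi(\bar n(z)a(y)n(x))=f(z)\,V(y/y_0)\,\chi(x)\,e[x],\qquad F(g)=\sum_{\gamma\in\pm\bar n(\lambda\mathfrak O)\backslash\Gamma}\psi(\gamma g).$$
The norm of $\psi$ on $\bar n(\lambda\mathfrak O)\backslash G$ satisfies
$$\|\psi\|^2\asymp J|\lambda|^2/Y .\tag{6.4}$$

If $g$ and $\gamma g$ both lie in the support of $\psi$, then the upper right entry of $\gamma$ has the form $(yy')^{1/2}(x'-x)\ll BLY^{-1/2}$. By (6.1) it is zero, so $\gamma$ lies in one of $O(1)$ cosets. Hence $\|F\|\ll\|\psi\|$. The same argument applies to the derivatives of $\psi$.

**Part IV: the Fourier coefficients.** Only those $\gamma$ for which
$$\gamma g_{\mathfrak a}=\pm\bar n(z_\gamma)\,a(d_\gamma^2/\mu)\,n(x_\gamma),\qquad0\ne d_\gamma\in\tfrac12\mathfrak O,$$
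contribute to $F_\omega(a(y))$. Restrict $y$ to the support of $V(y/(\mu y_0))$. A contributing $\gamma$ then has $d_\gamma^2=1+O(1/B)$, and so $d_\gamma^2=1$. Unfolding gives
$$F_\omega(a(y))=S(\omega)\,V\Big(\frac y{\mu y_0}\Big)|y|^2\int\chi(x)\,e[(1-\omega y)x]\,dx,\qquad S(\omega)=\sum f(z_\gamma)e[\omega x_\gamma].$$
The last sum runs over the double cosets with $d_\gamma^2=1$.

For two such elements, $\gamma'\gamma^{-1}=\pm\bar n(z_{\gamma'})\,n((x_{\gamma'}-x_\gamma)/\mu)\,\bar n(-z_\gamma)$. So the $x_\gamma$ of distinct double cosets are distinct modulo $\mathfrak O$, and their differences lie in $\frac14\mu\mathfrak O$. Thus $|S(\omega)|^2$ is periodic modulo $4/\mu$, with mean $\sum|f(z_\gamma)|^2$. By Part II, every element of $4r^*\mathfrak O$ occurs as some $z_\gamma$. The mean is therefore $\gg J^2|\lambda/r^*|^2$.

The integral over $x$ is $\gg B^2L$ in modulus for $\omega$ in a rectangle centred at $1/y$, with sides $\asymp N^{1/2}/B$ and $\asymp N^{1/2}/(BL)$. This rectangle lies in the annulus $N/2<|\omega|^2\le N$. By (6.1), both of its sides are much longer than the period. Since $\|V\|^2\asymp(B^2L)^{-1}$, we deduce from (6.3) and (6.4) that
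$$I\gg J^2|\lambda/r^*|^2\asymp JZ\|\psi\|^2\gg B^{-1}\Lambda(Z)\|\psi\|^2 .\tag{6.5}$$

**Part V: spectral concentration.** In the coordinates $\bar n(z)a(y)n(x)$, the Casimir operator with eigenvalue $(\nu-p)^2$ is $(2y\partial_y+1)^2+4y^{-1}\partial_z\partial_x$. Its conjugate has eigenvalue $(\nu+p)^2$.

Consider the term of $\psi$ with frequency $\zeta$. Write $y=y_0e^{\rho+i\alpha}$ and $A=-4\pi^2\zeta/y$. Let $\partial_1$ and $\partial_2$ be $(2\pi i)^{-1}$ times the derivatives in $\mathrm{Re}\,x$ and $\mathrm{Im}\,x$. The operators with eigenvalues $\nu^2+p^2$ and $2i\nu p$ act on the factor $V\chi$ as
$$(\partial_\rho+1)^2-\partial_\alpha^2+(\mathrm{Re}\,A)(1+\partial_1)+(\mathrm{Im}\,A)\partial_2$$
and
$$-2(\partial_\rho+1)\partial_\alpha+(\mathrm{Im}\,A)(1+\partial_1)-(\mathrm{Re}\,A)\partial_2 .$$
Here $A=\kappa T^2(\zeta/\zeta_0)e^{-\rho-i\alpha}$, except that $A=0$ in case (iii).

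Let $\mathcal D_1$ and $\mathcal D_2$ be the operators with eigenvalues $(\nu^2+p^2)/T^2-\kappa$ and $\nu p/(PK)$. Pass to the variables $B\rho$, $BL\alpha$, $\mathrm{Re}\,x/B$ and $\mathrm{Im}\,x/(BL)$. By (6.1), the coefficients of $B\mathcal D_1$ and $B\mathcal D_2$, and all their derivatives, are then bounded on the support of $\psi$. The terms with different $\zeta$ are orthogonal. Hence
$$\|\mathcal D_1^\ell F\|+\|\mathcal D_2^\ell F\|\ll_\ell B^{-\ell}\|\psi\|\qquad(\ell\ge0).\tag{6.6}$$

Let $\theta(\xi)$ be the larger of the moduli of these two eigenvalues. Let $\Xi_0$ be the set where $100\,\theta\le1$. For $j\ge1$, let $\Xi_j$ be the set where $4^{j-1}<100\,\theta\le4^j$.

The set $\Xi_0$ lies in the rectangle $|\nu|\le K$, $|p|\le P$. For example, if $\kappa<0$, then $0.115K^2\le-\nu^2-p^2\le0.26K^2$ on $\Xi_0$. This gives $|\nu|\ge K/3$, then $|p|\le0.03P$, and finally $|\nu|\le K$. The case $\kappa>0$ is symmetric, and the case $\kappa=0$ is immediate.

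Proposition 4 for $(2^jP,2^jK)$, together with (4.2), gives
$$\Delta(\Xi_j)\ll16^j\Lambda(Y)\le16^j|r|^2\Lambda(Z).\tag{6.7}$$
By (6.6), for $\ell\ge2$ the terms $j\ge1$ contribute $O_\ell(|r|B^{-\ell}\Lambda(Z)^{1/2}\|\psi\|)$ to (6.2). Take $\ell\ge2+2/\varepsilon$, and then take $C_\varepsilon$ large. Comparison with (6.5) yields $\Delta(\Xi_0)\gg\Lambda(Z)/B$, which proves (1.6).

**Part VI: removing the Eisenstein series.** Under the additional hypotheses of the theorem we are in case (i) or (ii). So $|\zeta|\asymp T^2Y^{-1/2}$ for $\zeta\in\mathcal Z$, and $0<|\lambda\zeta|\ll_qT$.

Let $C'_\xi$ denote the Fourier coefficients at the cusp fixed by $\bar n(\mathbb C)$. Unfold $\langle F,\Phi_\xi W\rangle$, use Lemma 2.1(a) at that cusp, and apply the Cauchy–Schwarz inequality in $y$. This gives
$$\|\hat F_\xi\|\ll\sum_{\zeta\in\mathcal Z}\frac{|C'_\xi(\lambda\zeta)|}{|\lambda\zeta|}\cdot\frac{|\lambda|^2}{Y}\,\|V\|\,B^2L .$$
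By (6.4), it follows that
$$\|\hat F_\xi\|^2\ll JB^2D^{-1}\max_\zeta|C'_\xi(\lambda\zeta)|^2\,\|\psi\|^2 .$$

Each Eisenstein series is a sum over the primitive vectors in certain classes modulo $q$. By Möbius inversion, its non-constant Fourier coefficients are combinations of $O_q(1)$ divisor sums, each divided by a Hecke $L$-function on the line $\mathrm{Re}=1$ (compare [15, §1.8]). These $L$-functions have conductor dividing $q$, and on $\Xi_0$ their archimedean parameters are $O(T)$. By the classical zero-free region (see [4]), their reciprocals are $O_q((\log T)^{O(1)})$.

So $C'_\xi(\lambda\zeta)\ll_qT^{1/4}$ on the Eisenstein part of $\Xi_0$. That part has measure $O_q(PK)$, and $J\ll T$. It therefore carries at most $O_{q,\varepsilon}(T^{-1/2}\|\psi\|^2)$ of $\int\|\hat F_\xi\|^2d\xi$. By (6.7), its contribution to (6.2) is negligible when $T$ is large. Hence the cuspidal part of $\Xi_0$ already has constant $\gg\Lambda(Z)/B$. ∎

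## References

[1] V. Blomer and J. Buttcane, Global decomposition of GL(3) Kloosterman sums and the spectral large sieve, J. Reine Angew. Math. 757 (2019) 51–88.

[2] E. Bombieri and J. Pila, The number of integral points on arcs and ovals, Duke Math. J. 59 (1989) 337–357.

[3] J. Cilleruelo and M. Z. Garaev, Concentration of points on two and three dimensional modular hyperbolas and applications, Geom. Funct. Anal. 21 (2011) 892–904.

[4] M. D. Coleman, A zero-free region for the Hecke $L$-functions, Mathematika 37 (1990) 287–304.

[5] J.-M. Deshouillers and H. Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, Invent. Math. 70 (1982) 219–288.

[6] W. Duke, The dimension of the space of cusp forms of weight one, Int. Math. Res. Not. (1995) 99–109.

[7] J. Ellenberg and A. Venkatesh, On uniform bounds for rational points on nonrational curves, Int. Math. Res. Not. (2005) 2163–2181.

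[8] G. Faltings and G. Wüstholz, Diophantine approximations on projective spaces, Invent. Math. 116 (1994) 109–138.

[9] D. R. Heath-Brown, The density of rational points on curves and surfaces, Ann. of Math. 155 (2002) 553–595.

[10] H. Iwaniec and X. Li, The orthogonality of Hecke eigenvalues, Compos. Math. 143 (2007) 541–565.

[11] H. Jacquet and J. A. Shalika, On Euler products and the classification of automorphic representations I, Amer. J. Math. 103 (1981) 499–558.

[12] S. Jana and P. D. Nelson, Analytic newvectors for $\mathrm{GL}_n(\mathbb R)$, arXiv:1911.01880.

[13] A. Pascadi, Large sieve inequalities for exceptional Maass forms and the greatest prime factor of $n^2+1$, arXiv:2404.04239.

[14] Z. Qi, On the spectral large sieve inequality for $\mathrm{PGL}_2(\mathbb Z[i])\backslash\mathrm{PGL}_2(\mathbb C)$, arXiv:2404.09085.

[15] N. Watt, Spectral large sieve inequalities for Hecke congruence subgroups of $SL(2,\mathbb Z[i])$, arXiv:1302.3112.
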